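# Stability of Bound Pairs of Fronts Coupled to a Diffusing Mean Field

Claude

*Autonomous unpublished manuscript*

**Abstract.** Localized traveling waves (pulses) in binary-mixture convection can be modeled by a real Ginzburg-Landau equation coupled to a concentration mode. A formal analysis that neglects the diffusion of this mode predicts that pulses are stable only if they travel backward. Here the diffusion is retained. For narrow fronts we prove that pulses of any velocity and length exist and that their eigenvalues converge to the zeros of an elementary function. For all backward pulses, and for all pulses whatever if the coupling is below an explicit bound, nonlinear stability is decided by the sign of one Jacobian. Standing and short backward pulses are unstable. Short forward pulses are stable for any coupling and any diffusion, and strongly coupled ones can undergo an oscillatory instability. Without diffusion, every forward pulse is shown to be linearly unstable, with no assumption on its shape or on the smallness of the coupling.

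## I. Introduction

In binary liquid mixtures traveling-wave convection can remain confined to a small part of the cell [1,2]. These pulses drift slowly, in either direction. Long pulses are found to be stable when they drift backward, against the waves inside them. Among forward pulses a short, stable one can coexist with a long, unstable one [2].

Two localization mechanisms have been identified. The first is dispersion, which stabilizes pulses in the complex Ginzburg-Landau equation [3,4]. The second is the advection of a large-scale concentration field [5], which Riecke included in a set of extended Ginzburg-Landau equations [6]. Herrero and Riecke [7] isolated the second mechanism by matched asymptotics, in a limit in which the concentration mode does not diffuse. They found that two fronts form a stable pair if they travel backward and an unstable pair if they travel forward. They also argued that stable pulses disappear when the diffusion is too strong or the coupling too weak.

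Riecke and Rappel [8] used this rule to interpret the experiments, attributing the stable forward pulses to dispersion (see also the review [9]). Herrero and Riecke later pointed out that the rule refers to weak diffusion. In simulations with stronger diffusion they found pulses that oscillate periodically or chaotically [10]. Pulses arising from modulated waves were studied in [11]. Rigorous results exist for pulses stabilized by dispersion [12] and for a differently coupled Ginzburg-Landau system [13]. For the present equations we know of no stability proof and of no analytical criterion that includes diffusion.

This paper supplies both. We show that a pulse of velocity $v$ and length $L$ is stable if

$$\frac{\partial(s,\rho)}{\partial(v,L)}>0$$

and unstable if the sign is reversed. Here $s$ is the group velocity and $\rho$ the control parameter, both explicit functions of $v$ and $L$. The criterion is proved for the partial differential equations with narrow fronts. It applies to all pulses except strongly coupled forward ones, for which we show that it can fail through an oscillatory instability. The rule of [7] is its limit for weak diffusion.

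Reducing a narrow-front eigenvalue problem to a small matrix is an idea due to Nishiura and Fujii and has been widely used for reaction-diffusion systems [14]. Because the coupling here involves a gradient, those results do not apply directly, and we give the reduction in full.

The equations are introduced in Sec. II. In Sec. III the pulses are constructed and their eigenvalue equation is derived. It is analyzed in Sec. IV. Sec. V treats the equations without diffusion, and Sec. VI concludes.

## II. The Equations and the Narrow-Front Limit

The wave amplitude $A$ and the concentration mode $C$ satisfy [6,7]

$$\partial_tA+s\partial_xA=\eta^2\partial_x^2A-A+cA^3-A^5+CA,\tag{1}$$

$$\partial_tC=\delta\partial_x^2C-\alpha C+h\partial_xA^2+gCA^2,\tag{2}$$

with $\alpha,h>0$. A pulse travels forward if its velocity is positive. Until Sec. V we take $g=0$, as in [8,9].

For $\eta\ll1$ the fronts are narrow. We set

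$$s=\eta^2s_2,\quad \delta=\eta^2\delta_2,\quad \alpha=\eta^2\alpha_2,\quad h=\eta^3h_3,\quad c=\tfrac4{\sqrt3}+\eta c_1,\quad C=\eta C_1,\quad T=\eta^2t .$$

This is the scaling of [7], except that there $\delta=O(\eta^4)$. Here $\delta_2>0$, the ratio of the two diffusion coefficients, is arbitrary. In Secs. II–IV we drop the subscripts on $s,\delta,\alpha,h,C$ and write $\rho=\sqrt3c_1$ and $\gamma=\sqrt3h$.

Let $z=x-vT$ and $y=z/\eta$, and let a prime on a function of $y$ denote $\partial_y$. With $f(A)=-A+\frac4{\sqrt3}A^3-A^5$ one has

$$\eta^2\partial_TA=A''+f(A)+\eta\left[(v-s)A'+c_1A^3+CA\right],\tag{3}$$

$$\partial_TC=\delta\partial_z^2C+v\partial_zC-\alpha C+h\partial_zA^2 .\tag{4}$$

We work in the space $X$ of continuous functions that vanish at infinity, with the supremum norm. The spaces $X^1$ and $X^2$ include one and two $y$-derivatives, and $\langle\cdot,\cdot\rangle$ denotes integration over $y$. Constants $K$ and error terms are uniform for $(v,L,\alpha,\delta,h)$ in compact sets with $L,\alpha,\delta,h>0$.

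The operator $R_\lambda=(\lambda+\alpha-v\partial_z-\delta\partial_z^2)^{-1}$ is the convolution with

$$G_\lambda(z)=\frac1{D_\lambda}\exp\left(-\frac{vz+D_\lambda|z|}{2\delta}\right),\qquad D_\lambda=\sqrt{v^2+4\delta(\alpha+\lambda)} .\tag{5}$$

We write $D=D_0$ and $J_\lambda=\partial_zG_\lambda$. At the jump we define $J_\lambda(0)=-v/(2\delta D_\lambda)$, the mean of the one-sided limits.

For $\operatorname{Re}\lambda\ge-\alpha/2$ one has $\operatorname{Re}D_\lambda-|v|\ge|D_\lambda|/K$. Hence $(1+|\lambda|)R_\lambda$, $\partial_zR_\lambda$ and $\partial_z^2R_\lambda$ are uniformly bounded on $X$. Moreover $|J_\lambda|\le K$, and $|\partial_zJ_\lambda|\le K(1+|\lambda|)^{1/2}$ for $z\ne0$.

We call a pulse *stable* if every sufficiently small perturbation in $X^2\times X^2$ converges exponentially to a translate of it. For semilinear parabolic systems such as (3,4) this holds if zero is a simple eigenvalue and the rest of the spectrum lies in a half-plane $\operatorname{Re}\lambda\le-\mathrm{const}<0$. Spectrum with $\operatorname{Re}\lambda>0$ implies instability [15].

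## III. Derivation of the Pulse and Eigenvalue Equations

### A. A linear estimate

The front $A_f(y)=[\frac{\sqrt3}2(1+\tanh y)]^{1/2}$ solves $A_f''+f(A_f)=0$ and connects $0$ with $A^*=3^{1/4}$. We place two fronts at $z_1=0$ and $z_2=L$, with orientations $\sigma_1=1$ and $\sigma_2=-1$, and define

$$A_0=\frac{A_f(y)A_f(L/\eta-y)}{A^*},\qquad e_1=A_f'(y),\qquad e_2=-A_f'(L/\eta-y).$$

Let $H=\partial_y^2+\frac{df}{dA}(A_0)$, and let $n_i=(2\eta)^{-1}\operatorname{sech}^2((z-z_i)/\eta)$, which has unit integral in $z$. Up to terms exponentially small in $1/\eta$, one has $A_0''+f(A_0)=0$, $He_i=0$, $A_0'=e_1+e_2$, and

$$\langle e_i,e_j\rangle=\tfrac{\sqrt3}4\delta_{ij},\quad \langle e_i,A_0^3\rangle=\tfrac34\sigma_i,\quad e_iA_0\,dy=\tfrac{\sqrt3}2\sigma_in_i\,dz,\quad \partial_zA_0^2=\sqrt3(n_1-n_2).\tag{6}$$

Since $A_f'>0$, zero is the simple top eigenvalue of the linearization about a single front. The rest of its spectrum lies below $-2\kappa_0$ for some $0<\kappa_0<1/2$. We claim that for small $\eta$, $\operatorname{Re}\Lambda\ge-\kappa_0$ and $F\in X$, the problem

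$$(H-\Lambda)\phi=F+\beta_1e_1+\beta_2e_2,\qquad\langle e_i,\phi\rangle=0\tag{7}$$

has a unique solution, and that

$$\|\phi\|_{X^1}+|\beta|\le K\|F\|.\tag{8}$$

Projecting (7) on $e_i$ gives $|\beta|\le K\|F\|+o(1)\|\phi\|$. For large $|\Lambda|$, (8) then follows from the resolvent bound for $\partial_y^2$.

For bounded $\Lambda$, suppose that (8) fails. Then there is a sequence with $\eta\to0$, $F\to0$ and $\|\phi\|=1$. Shift the origin to a maximum of $|\phi|$ and pass to a subsequence. The limit is a nonzero bounded solution of $\phi''+(V-\Lambda)\phi=0$. Either $V$ equals $-1$ or $-4$, or $V$ is the potential of a single front and $\phi$ is orthogonal to the translation mode. Both are impossible for $\operatorname{Re}\Lambda\ge-\kappa_0$.

Finally, $H-\Lambda$ is a compact perturbation of the invertible operator $\partial_y^2-1-\Lambda$. Thus (7) has Fredholm index zero, and uniqueness implies existence.

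### B. Steady pulses

We prescribe $v$ and $L$ and solve for $s$ and $\rho$. For a steady solution $C=h\partial_zR_0A^2$, so that (3) becomes

$$A''+f(A)+\eta Q(A)=0,\qquad Q(A)=(v-s)A'+c_1A^3+hA\,\partial_zR_0A^2 .$$

The map $Q:X^1\to X$ is smooth, with bounds independent of $\eta$. Put $A=A_0+\phi$ with $\langle e_i,\phi\rangle=0$, and allow a right-hand side $\beta_1e_1+\beta_2e_2$. By (8) and the contraction principle there is a solution with $\|\phi\|_{X^2}=O(\eta)$ for all $(s,\rho)$ in a bounded set. By (6),

$$C=\gamma\,[G_0(z)-G_0(z-L)]+O(\eta).$$

Projection on $e_i$ shows that $\beta=0$ is equivalent to

$$v-s+\sigma_i\,[\rho+2C(z_i)]=O(\eta),\qquad i=1,2.$$

The remainders have Lipschitz constant $O(\eta)$ in $(s,\rho)$. A second contraction therefore gives an exact pulse, continuous in all parameters, with

$$s\pm\rho=v+2\gamma\,[G_0(0)-G_0(\pm L)]+O(\eta).\tag{9}$$

### C. Eigenvalues

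Consider perturbations $(\hat A,\hat C)e^{\lambda T}$ with $\operatorname{Re}\lambda\ge-\alpha/2$. Eliminating $\hat C=2h\partial_zR_\lambda(A\hat A)$ leaves $\mathcal L(\lambda)\hat A=0$, where

$$\mathcal L(\lambda)=\partial_y^2+\tfrac{df}{dA}(A)-\eta^2\lambda+\eta\left[(v-s)\partial_y+3c_1A^2+C+2hA\,\partial_zR_\lambda A\right].$$

This operator differs from $H-\eta^2\lambda$ by $O(\eta)$ as a map $X^1\to X$, uniformly in $\lambda$. Hence (7,8) hold for it as well.

The eigenvalues of interest enter at $O(\eta^2)$. We avoid a second-order expansion by cutting the exact translation mode in two. Choose smooth functions $\chi_1(z)+\chi_2(z)=1$, with $\chi_1=1$ for $z\le L/3$ and $\chi_1=0$ for $z\ge2L/3$. Put $\psi_j=\chi_jA'=e_j+O(\eta)$. Subtracting $\chi_j\mathcal L(0)A'=0$ gives the exact relation

$$\mathcal L(\lambda)\psi_j=-\eta^2\lambda\psi_j+r_j+\eta^2hA\left[\partial_zR_\lambda\chi_j\partial_z-\chi_j\partial_zR_0\partial_z\right]A^2,\tag{10}$$

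with $r_j=2\chi_j'A''+\chi_j''A'+\eta(v-s)\chi_j'A'$.

The term $r_j$ is supported in $L/3\le z\le2L/3$, where $A'$ and $A''$ are $O(\eta)$. Hence $r_j=O(\eta^2)$, and $\langle e_i,r_j\rangle$ is exponentially small. The operator in square brackets is uniformly bounded, because

$$\partial_zR_\lambda\chi_j\partial_z=\partial_z^2R_\lambda\chi_j-\partial_zR_\lambda(\partial_z\chi_j).$$

In the last term of (10) we may therefore replace $A$ by $A_0$, with an error $O(\eta^3)$.

By (6), the projection of (10) on $e_i$ then involves the integrals

$$\iint n_i(z)J_\lambda(z-\tilde z)n_j(\tilde z)\,dz\,d\tilde z=J_\lambda(z_i-z_j)+O\big(\eta(1+|\lambda|)^{1/2}\big).$$

For $i=j$ the mean of the one-sided limits appears, since the weight is even in $z-\tilde z$. One obtains

$$-\frac4{\sqrt3\,\eta^2}\langle e_i,\mathcal L(\lambda)\psi_j\rangle=M_{ij}(\lambda)+O\big(\eta(1+|\lambda|)\big),\tag{11}$$

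$$M=\begin{pmatrix}m_\lambda-2\gamma J_0(-L)&2\gamma J_\lambda(-L)\\ 2\gamma J_\lambda(L)&m_\lambda-2\gamma J_0(L)\end{pmatrix},\qquad m_\lambda=\lambda+2\gamma\,[J_0(0)-J_\lambda(0)].\tag{12}$$

Now let $\phi_j$ be the unique function orthogonal to $e_1,e_2$ for which $\mathcal L(\lambda)(\psi_j+\phi_j)$ lies in the span of $e_1,e_2$. By (10),

$$\mathcal L(\lambda)\psi_j=-\eta^2\lambda e_j+O(\eta^2+\eta^3|\lambda|).$$

The first term is absorbed by $\beta$ in (7), so $\|\phi_j\|_{X^1}=O(\eta^2+\eta^3|\lambda|)$. Since $He_i$ is exponentially small and $\langle e_i,\phi_j\rangle=0$, it follows that $\langle e_i,\mathcal L(\lambda)\phi_j\rangle=O(\eta^3+\eta^4|\lambda|)$.

Replacing $\psi_j$ by $\psi_j+\phi_j$ on the left of (11) therefore defines a matrix

$$M^\eta(\lambda)=M(\lambda)+O\big(\eta(1+|\lambda|)\big).$$

It results from the full linearization by two block eliminations, both analytic in $\lambda$. The spectrum in $\operatorname{Re}\lambda>-\alpha/2$ thus consists of the zeros of $\det M^\eta$, with their multiplicities. Since $M=\lambda I+O(1)$, these zeros are bounded uniformly in $\eta$. Translation invariance keeps one of them at $\lambda=0$. Rouché's theorem now gives:

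**Result 1.** *For any $v$, any $L,\alpha,\delta,h>0$ and all sufficiently small $\eta$, Eqs. (3,4) have a pulse $A=A_0+O(\eta)$, with $s$ and $\rho$ given by (9). Its eigenvalues in $\operatorname{Re}\lambda>-\alpha/2$ converge, with multiplicity, to the zeros of $\det M$. It is stable if a simple zero at the origin is the only zero of $\det M$ in $\operatorname{Re}\lambda\ge0$. It is unstable if $\det M$ has a zero in $\operatorname{Re}\lambda>0$.*

## IV. Discussion of the Eigenvalue Equation

### A. Reduction to three parameters

Introduce

$$u=\frac vD\in(-1,1),\qquad \ell=\frac{DL}{2\delta},\qquad \tau=\frac{D^2}{4\gamma},\qquad \mu=\frac{4\delta\lambda}{D^2},\qquad w=\sqrt{1+\mu}.$$

To leading order (9) reads

$$s=v+\frac{2\gamma}D\left(1-e^{-\ell}\cosh u\ell\right),\qquad \rho=\frac{2\gamma}De^{-\ell}\sinh u\ell .\tag{13}$$

From (5) and (12) one finds $\det M=(\gamma/\delta)^2E(\mu)$, with

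$$E=m^2+2dm+P(\mu)-P(0),\tag{14}$$

$$m=\tau\mu-u\Big(1-\frac1w\Big),\qquad P=\Big(1-\frac{u^2}{w^2}\Big)e^{-2w\ell},\qquad d=e^{-\ell}(u\cosh u\ell-\sinh u\ell).$$

The coefficient $d$ has the sign of $v(L_1-L)$, where

$$L_1=\frac{2\delta}v\operatorname{artanh}\frac vD .$$

At $L=L_1$ one has $\ell=u^{-1}\operatorname{artanh}u>1$.

The slope of $E$ at the origin is

$$N=(2\tau-u)\,d+e^{-2\ell}\left[u^2-(1-u^2)\ell\right].\tag{15}$$

As usual for traveling waves, this slope measures the transversality of the existence conditions. Using $\partial_vG_0=-\partial_\lambda J_\lambda|_{\lambda=0}$ in the leading order of (9) gives

$$\frac{\partial(s,\rho)}{\partial(v,L)}=\frac12\,\partial_\lambda\det M\big|_{\lambda=0}=\frac{2\gamma^2}{\delta D^2}\,N .\tag{16}$$

If $N\neq0$, the map (13) is locally invertible. By Brouwer's degree one may then prescribe $s$ and $\rho$ exactly in Result 1, in place of $v$ and $L$.

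In $\operatorname{Re}\mu\ge0$ one has $E=\tau^2\mu^2+O(1+|\mu|)$. Thus $N<0$ always implies a positive zero. This applies to every standing pulse, for which $N=-\ell e^{-2\ell}$.

For $N>0$ complex zeros have to be excluded. It suffices to show that

$$\operatorname{Im}E(i\omega)>0\quad\text{or}\quad\operatorname{Re}E(i\omega)<0\qquad\text{for every }\omega>0 .\tag{17}$$

Indeed, $\arg E(i\omega)$ then stays in $(0,3\pi/2)$ and runs from $\pi/2$ to $\pi$. The argument of $E/\mu$ changes by $-\pi$ down the imaginary axis and by $+\pi$ along a large semicircle. Hence $E/\mu$ has no zero in $\operatorname{Re}\mu\ge0$.

For $\mu=i\omega$ write $w=\xi+i\zeta$, so that $\xi^2-\zeta^2=1$ and $\omega=2\xi\zeta$. Put

$$r=2\xi^2-1=\sqrt{1+\omega^2},\qquad \nu=1-\frac\xi r=\frac{(\xi-1)(2\xi+1)}r,\qquad\theta=2\zeta\ell=\frac{\omega\ell}\xi .$$

Then

$$m=-u\nu+i\omega\Big(\tau-\frac u{2\xi r}\Big),\qquad P=e^{-2\xi\ell-i\theta}\Big[1-u^2+u^2\,\frac{\omega^2+i\omega}{r^2}\Big].\tag{18}$$

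### B. Backward pulses

Let $u=-q<0$ and $N>0$. We first bound the length from below.

Let $\ell_*$ be the positive root of $e^{2\ell}=1+6\ell$. It lies between $0.95$ and $1$. For $\ell\le\ell_*$ one has $d<0$, and therefore

$$e^{2\ell}N<\Phi\equiv e^\ell q(\sinh q\ell-q\cosh q\ell)+q^2-(1-q^2)\ell .$$

For $\ell<1$ the first term is a power series in $q^2$ with negative coefficients, so $\Phi$ is concave in $q^2$. At $q=1$ one has $\Phi=0$ and $\partial_q\Phi=(1+6\ell-e^{2\ell})/2\ge0$. Hence $\Phi\le0$, which contradicts $N>0$. Thus $\ell>\ell_*>0.95$.

Two further bounds are needed. The first is

$$-qe^{-\ell}\le d\le qe^{-2}.\tag{19}$$

The lower bound follows from $\sinh q\ell\ge q\sinh q\ell$. The upper bound follows from $2d=\int_{1-q}^{1+q}(k\ell-1)e^{-k\ell}dk$, whose integrand is at most $e^{-2}$. The second is

$$\frac{|\sin\theta|}\theta\le\Big(1+\frac{\theta^2}3\Big)^{-1/2}\le\frac1\xi .\tag{20}$$

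Here the first inequality is trivial for $\theta^2\ge3/2$. For smaller $\theta$ it follows from the positive Laurent coefficients of $1/\sin^2\theta$. The second inequality uses $\ell^2\ge3/4$.

Set $B=e^{-2(\xi-1)\ell}$ and $\kappa=1+\nu/2$. Eqs. (14), (15) and (18) give the identity

$$\frac{\xi r}\omega\operatorname{Im}E-\kappa N=2\tau I_1+(1-q^2)\ell e^{-2\ell}I_2+q^2I_3,\tag{21}$$

where

$$I_1=q\xi r\nu+(\xi r-\kappa)d,\qquad I_2=\kappa-rB\,\frac{\sin\theta}\theta,\qquad I_3=\nu-\frac{\nu d}{2q}-e^{-2\ell}Z,$$

$$Z=\frac32\nu+\frac\xi r(1-B\cos\theta)+\frac{\omega^2\ell B}r\,\frac{\sin\theta}\theta .$$

We show that each $I_j$ is positive.

For $I_1$, note that $\xi r-1=(\xi-1)(2\xi^2+2\xi+1)$ lies between $\xi r\nu$ and $\frac53\xi r\nu$. Hence $0<\xi r-\kappa\le\frac53\xi r\nu$. Since $d>-0.4q$ by (19), $I_1>0$.

For $I_2$, put $p=r/\xi-1$. Then $0<p\le3(\xi-1)$, so $B\le e^{-0.6p}$. Also $\kappa=(1+1.5p)/(1+p)$. By (20), $I_2\ge\kappa-(1+p)e^{-0.6p}$. This is positive because

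$$(1+1.5p)\,e^{0.6p}\ge1+2.1p+1.08p^2>(1+p)^2 .$$

For $I_3$, use (20) together with

$$1-B\cos\theta\le2(\xi-1)\ell+2B\ell^2\zeta^2,\qquad \zeta^2=(\xi-1)(\xi+1),\qquad B\xi\le1 .$$

This gives

$$\frac Z\nu\le\frac32+\frac{2\xi\ell+(2\ell^2+4\ell)B\xi(\xi+1)}{2\xi+1}\le\frac32+\frac{11}3\ell+\frac43\ell^2 .$$

Multiplied by $e^{-2\ell}$, the right-hand side decreases for $\ell\ge0.95$. At $\ell=0.95$ the product is below $6.187/6.685<0.926$. With (19) and $e^{-2}/2<0.068$ we obtain $I_3/\nu>1-0.068-0.926>0$.

Thus $\operatorname{Im}E(i\omega)>0$, and (17) holds for every coupling strength.

### C. Forward pulses

Let $u>0$, $N>0$ and $\tau\ge3u/2$. Then $\operatorname{Im}m>u\omega$ by (18). Using $\sin\theta\le\omega\ell$, one also has

$$\operatorname{Re}P-P(0)\le u^2\omega^2(1+\ell)e^{-2\ell}/r^2 .$$

Furthermore $\nu<1-1/r=\omega^2/(r^2+r)$. This gives $\nu/\omega^2<r^{-2}$ and $\nu^2/\omega^2<(1-r^{-2})/4$. Therefore

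$$\frac{\operatorname{Re}E}{u^2\omega^2}<\frac{1-r^{-2}}4-1+\frac1{r^2}\left[(1+\ell)e^{-2\ell}+\max\Big(0,-\frac{2d}u\Big)\right].\tag{22}$$

If $d\ge0$, the bracket is less than 1. If $d<0$, then $\ell>1$. In that case $N>0$ and $2\tau-u\ge2u$ imply $-2d/u<e^{-2\ell}$. The bracket is then below $(2+\ell)e^{-2\ell}<1$. In both cases $\operatorname{Re}E<0$, which proves (17).

The condition $\tau\ge3u/2$ is the same as $D^3\ge6\gamma v$. The minimum of $D^3/v$ over $v>0$ is $6\sqrt3\,\alpha\delta$. Together with Result 1 this proves the main result.

**Result 2.** *Let $\eta$ be sufficiently small. A pulse with $N<0$ is unstable. A pulse with $N>0$ is stable provided that*

$$(v^2+4\alpha\delta)^{3/2}\ge6\gamma v .\tag{23}$$

*Condition (23) holds for all backward and standing pulses. If $h\le\alpha\delta$, it holds for all pulses.*

### D. The role of the direction of propagation

For forward pulses two statements hold even if (23) fails.

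First, long forward pulses are unstable. Eq. (14) can be written as

$$E=(m+d)^2-e^{-2\ell}(\cosh u\ell-u\sinh u\ell)^2+P .$$

For $L\ge2L_1$ one has $\tanh(u\ell/2)\ge u$, so $\cosh u\ell-u\sinh u\ell\ge1$. Also $d<0$, so $m=-d$ at some $\mu>0$. There $P<e^{-2\ell}$ and hence $E<0$. Thus $E$ has a positive zero.

Second, short forward pulses are stable. For $\ell\to0$,

$$E/\mu\to\tau\,(\tau\mu+2u/w)$$

locally uniformly, while the zeros of $E$ in $\operatorname{Re}\mu\ge0$ stay bounded. For $u>0$ the limit has positive real part in that half-plane, so there are no such zeros apart from the simple one at the origin. By (9), $0\le s-v\le2\gamma L/\delta$ at leading order. Any $s>0$ can therefore be realized, with $v\to s$ as $L\to0$.

Combining this with Secs. IV A and IV B gives:

**Result 3.** *For narrow fronts:*

1. *For any $s,\alpha,\delta,h>0$, all sufficiently short forward pulses are stable. They occur at $\rho>0$.*
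2. *Forward pulses with $L\ge2L_1$ are unstable.*
3. *Standing pulses, and backward pulses with $L\le2\ell_*\delta/D$, are unstable.*

*In each case $L$ is fixed first and $\eta$ is then taken small.*

The mechanism behind the first statement can be read off from (13). For $v>0$ the mean field provides an attraction proportional to $G_0(-L)-G_0(L)$, which balances the expansion caused by $\rho>0$. Without diffusion this attraction would decrease with $L$, and the balance would be unstable. With diffusion $G_0$ is continuous, so the attraction vanishes at $L=0$ and grows up to $L=L_1$. In that range it acts as a restoring force.

For weak coupling $v\approx s$ and $N\approx2\tau d$. Below a maximal value of $\rho>0$ there are then two forward pulses, of which the shorter is stable and the longer unstable. This is the ordering observed in [2], obtained here without dispersion.

The rule of [7] is recovered for $\delta\to0$ at fixed $L$ and $v\ne0$. Then $L_1\to0$, so forward pulses are unstable. For backward pulses $d\sim(\alpha\delta/v^2)e^{-\alpha L/|v|}$, while the last term in (15) is exponentially small in $1/\delta$. Hence $N>0$, and they are stable.

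The limits $\delta\to0$ and $\eta\to0$ do not commute quantitatively. Eq. (9) reproduces the interaction term of [7], but it gives a self-induced drag $2\gamma/|v|$ instead of $\gamma/|v|$. Here a front feels the peak of its own field, whereas in [7] it feels the average over a step.

### E. Oscillatory instability

Some restriction like (23) is necessary. Take $u>0$ and $L=L_1$, so that $d=0$, and let $\ell\to\infty$. Then $1-u^2=\operatorname{sech}^2u\ell$ is exponentially small and $N>0$. Put

$$\epsilon=e^{-2\ell/3},\qquad\tau=u/2+\epsilon k,\qquad k>0,$$

so that

$$\frac m\mu=\epsilon k+u\left[\frac12-\frac1{w(w+1)}\right].$$

In $\operatorname{Re}\mu\ge0$ the bracket has nonnegative real part. It vanishes only at $\mu=0$, where it behaves as $3\mu/8$, and it tends to $1/2$ at infinity. Hence $|m|\ge|\mu|\min(|\mu|,1)/K$. In the same half-plane $|P-P(0)|\le2\epsilon^3|\mu|$ for large $\ell$. All zeros of $E$ there are therefore $O(\epsilon)$.

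With $\mu=\epsilon\Omega$ one finds, locally uniformly,

$$\frac E{\epsilon^4\Omega}\to\Omega\Big(k+\frac38\Omega\Big)^2+1 .$$

By the Routh-Hurwitz criterion, all roots of this cubic have negative real part if $k>k_c=(3/16)^{1/3}$. For $k<k_c$ a complex pair lies in the right half-plane. It crosses the imaginary axis at $\Omega=\pm8ik_c/3$. By Result 1 the eigenvalues of (3,4) do the same for small $\eta$:

**Result 4.** *Forward pulses with $L=L_1$ and large $\ell$ lose stability to a complex pair of eigenvalues, although $N>0$. To leading order the threshold and the eigenvalues are*

$$\tau-\frac u2=\Big(\frac3{16}\Big)^{1/3}e^{-2\ell/3},\qquad\mu=\pm\frac{8i}3\Big(\tau-\frac u2\Big).$$

At this threshold the factor $m/\mu$, which describes an isolated front, still has no unstable zero. The oscillation is thus caused by the mutual interaction of the fronts, as was concluded from the simulations in [10].

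## V. Forward Pulses without Diffusion

We now show that forward pulses cannot be stable without diffusion, even far from the narrow-front limit. Return to the unscaled equations (1,2) with $\delta=0$ and arbitrary $s$, $c$ and $\eta>0$. Let $(A,C)$ be any pulse, depending on $z=x-vt$ and vanishing at infinity, with $v>0$, $A>0$ and $0\le2gA^2\le\alpha$.

Put $\hat\alpha=\alpha-gA^2$. For real $\lambda\ge0$ the operator $\mathcal R_\lambda=(\lambda+\hat\alpha-v\partial_z)^{-1}$ preserves positivity. Its norm is at most $(\lambda+\alpha/2)^{-1}$, and

$$v\mathcal R_\lambda\partial_z=\mathcal R_\lambda(\lambda+\hat\alpha)-1 .$$

For the pulse itself this gives $C=h\mathcal R_0\partial_zA^2\ge-hA^2/v$. For a perturbation it gives

$$\hat C=\mathcal R_\lambda(h\partial_z+gC)(2A\hat A)=\frac{2h}v\left[\mathcal R_\lambda(k_\lambda A\hat A)-A\hat A\right],$$

where $k_\lambda=\lambda+\hat\alpha+gvC/h\ge\lambda+\alpha-2gA^2\ge0$.

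The eigenvalue problem becomes

$$\lambda\hat A=\eta^2\partial_z^2\hat A+(v-s)\partial_z\hat A+V\hat A+\Pi_\lambda\hat A,\tag{24}$$

$$V=-1+3cA^2-5A^4+C-\frac{2h}vA^2,\qquad\Pi_\lambda=\frac{2h}vA\,\mathcal R_\lambda\,k_\lambda A .$$

The nonlocal term $\Pi_\lambda$ is bounded uniformly in $\lambda$. It preserves positivity precisely because $v>0$. This allows us to adapt the classical argument that a pulse is unstable when its translation mode has a node.

Let $W=|V+1|+A$. Then $W>0$, $W$ vanishes at infinity, and $W-V\ge1$. Eq. (24) is equivalent to $S_\lambda\hat A=\hat A$, with

$$S_\lambda=\left[\lambda+W-V-\eta^2\partial_z^2-(v-s)\partial_z\right]^{-1}(W+\Pi_\lambda).$$

The operator $S_\lambda$ is compact on $X$, since $W$ and $A$ vanish at infinity. By the maximum principle it maps nonzero nonnegative functions to strictly positive ones. It is norm-continuous in $\lambda$ and tends to zero as $\lambda\to\infty$. Its spectral radius $\varrho(\lambda)$ is therefore continuous and tends to zero.

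By the Krein-Rutman theorem [16], a compact positive operator on $X$ with positive spectral radius has that radius as an eigenvalue. It has a nonnegative eigenfunction, and its adjoint has a nonzero nonnegative eigenmeasure.

Translation invariance gives $S_0\partial_zA=\partial_zA$, so $\varrho(0)\ge1$. Since $\partial_zA$ changes sign, $S_0|\partial_zA|>|\partial_zA|$ everywhere. Integrating this against the eigenmeasure yields $\varrho(0)>1$. Hence $\varrho(\lambda)=1$ for some $\lambda>0$, and that $\lambda$ is an eigenvalue.

**Result 5.** *For $\delta=0$, every forward pulse of (1,2) with $A>0$ and $0\le2gA^2\le\alpha$ has a real positive eigenvalue.*

The pulse need not consist of two fronts. The result also covers supercritical bifurcations ($c<0$), for which the front description of [7] is not available.

## VI. Conclusion

We have determined the stability of bound pairs of fronts when the mean field diffuses at a rate comparable to that of the wave amplitude. The rule that only backward pulses are stable is replaced by the sign of the Jacobian (16). Diffusion destabilizes short backward pulses and stabilizes short forward ones. The latter exist however weak the coupling and however strong the diffusion, provided that the fronts are narrow enough. By Result 5, they have no stable counterpart when the mean field does not diffuse.

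A short, stable forward pulse coexisting with a long, unstable one is therefore not by itself evidence for localization by dispersion. Which mechanism dominates in the experiments depends on coefficients that we have not estimated.

The results have the following limits.

- Results 1–4 assume $g=0$, and they take $\eta\to0$ at fixed $\delta_2>0$. They do not justify the formal equations of [7] in the different scaling $\delta=O(\eta^4)$.
- The marginal case $N=0$ is not decided.
- For forward pulses that violate (23), the spectrum is still given by (14), but we have located the oscillatory threshold only in the limit of Result 4.
- We have not constructed the oscillating or chaotic pulses beyond that threshold.
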